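\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\unif}{\mathbf{u}}
\newcommand{\lnge}{\succeq_{\mathsf{ln}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cir}{circ}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Less Noisy Domination: All Characterizing $f$-Divergences and the Optimal Criterion for Symmetric Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
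\thispagestyle{plain}
\pagestyle{plain}

\begin{abstract}
Makur and Polyanskiy proved that $\chi^2$-divergence characterizes the less noisy preorder, and Makur and Zheng extended this to every $f$-divergence with non-affine operator convex $f$. We show that no other $f$-divergence has this property. When the dominated channel has at most $s$ outputs, strictly more divergences qualify: matrix convexity of order $s$ is sufficient, order $s-1$ is necessary, and for $s\geq3$ we give the exact condition. We then determine, for all $q$, $r$ and $\nu$, the noisiest $q$-ary symmetric channel that is less noisy than every $q\times r$ channel with entries at least $\nu$. For $r=q\geq3$ and $0<\nu<1/q$, this strictly improves the criterion of Makur and Polyanskiy, by a factor that can be of order $\sqrt q$. Finally, the additive noise channels dominated by a non-degenerate $q$-ary symmetric channel are shown to form a strictly convex set if and only if $q$ is prime.
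\end{abstract}

\tableofcontents

\section{Introduction}

A channel $W$ is \emph{less noisy} than a channel $V$ if no random variable encoded into their common input shares more information with the output of $V$ than with the output of $W$ \cite{KM}. When $W$ is an erasure channel, this relation amounts to a strong data processing inequality for $V$ \cite{PW}. Makur and Polyanskiy \cite{MP} proposed taking $W$ to be a $q$-ary symmetric channel instead. They showed that the relation can be tested with $\chi^2$-divergence, gave a sufficient condition in terms of the smallest entry of $V$, and found inner and outer bounds on the set of dominated additive noise channels.

This paper proves sharp forms of these three results over finite alphabets. The next subsections fix notation and review what is known. Subsection \ref{sub:questions} poses the questions, and section \ref{sec:main} states the answers.

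\subsection{Preliminaries}

Let $[q]\triangleq\{0,\dots,q-1\}$. Probability mass functions (pmfs) are row vectors, and functions on an alphabet are column vectors. We write $\cP_q$ for the simplex of pmfs on $[q]$, $\cP_q^\circ$ for the strictly positive pmfs, $\Delta_x$ for the point mass at $x$, and $\unif$ for the uniform pmf. The all-ones column vector and matrix are $\one$ and $J$, and $A\succeq B$ means that $A-B$ is positive semidefinite. A \emph{channel} is a finite row stochastic matrix with no zero column. A row vector $z$ is \emph{zero-sum} if $z\one=0$. For a pmf $p$ and a row vector $z$ that vanishes off the support of $p$, we set:
$$\|z\|_p^2\triangleq\sum_{i:\,p_i>0}\frac{z_i^2}{p_i}.$$

\subsection{Channel preorders and $f$-divergences}

For a convex $f:(0,\infty)\to\R$, the \emph{$f$-divergence} is $D_f(P\|Q)\triangleq\sum_iQ_if(P_i/Q_i)$, extended to pmfs with zeros by lower semicontinuity. Adding an affine function to $f$ shifts $D_f$ by a constant, so we do not require $f(1)=0$. For channels $W,V$ with input alphabet $[q]$, we write $W\succeq_fV$ if:
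$$\forall P,Q\in\cP_q,\quad D_f(PW\|QW)\geq D_f(PV\|QV).$$
The less noisy preorder $\lnge$ is the case $f(x)=x\log x$ \cite{KM}. It is implied by \emph{degradation}, which means that $V=WA$ for a stochastic matrix $A$.

\begin{definition}[Characterizing Function]
A convex function $f$ \emph{characterizes $\lnge$ at output size $s$} if $W\lnge V\Leftrightarrow W\succeq_fV$ for all channels $W,V$ with a common input alphabet such that $V$ has at most $s$ outputs. It \emph{characterizes $\lnge$} if it does so at every output size.
\end{definition}

By \cite[Theorem 1]{MP}, the function $(x-1)^2$ characterizes $\lnge$. We use this result in the following form.

\begin{proposition}[Quadratic Characterization {\cite[Proposition 8]{MP}}]\label{prop:quad}
$W\lnge V$ if and only if, for all $R\in\cP_q^\circ$ and $z\in\R^q$:
\begin{equation}\label{eq:quad}
\|zW\|_{RW}^2\geq\|zV\|_{RV}^2.
\end{equation}
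\end{proposition}

It is enough to test zero-sum $z$, because adding $cR$ to such a vector adds $c^2$ to both sides.

The strongest extension known to us is due to Makur and Zheng \cite{MZ} (see also \cite[Theorem 3.1]{Makur}): every non-affine operator convex $f$ characterizes $\lnge$. It builds on the corresponding theorem of Choi, Ruskai and Seneta for contraction coefficients \cite{CRS}, and Hirche and Tomamichel have given a quantum version \cite{HT}. All of these are sufficient conditions on $f$.

\subsection{Matrix convex functions}

A function $f:(0,\infty)\to\R$ is \emph{$s$-convex}, or matrix convex of order $s$, if $X\mapsto f(X)$ is convex with respect to $\succeq$ on $s\times s$ positive definite Hermitian matrices. It is \emph{operator convex} if it is $s$-convex for all $s$. The basic example is $1/(x+c)$ with $c\geq0$. For every $s$, some function on $(0,\infty)$ is $s$-convex but not $(s+1)$-convex \cite[Section 1.2]{HaTo}.

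For $f\in C^2$, let $f[\cdot,\cdot]$ and $f[\cdot,\cdot,\cdot]$ denote the first and second divided differences, extended by continuity to repeated arguments. The \emph{Kraus matrix} at $x>0$ with nodes $y\in(0,\infty)^s$ is:
$$K_f(x;y)\triangleq\big(f[y_i,y_j,x]\big)_{i,j=1}^s.$$

\begin{proposition}[Kraus Criterion \cite{Kraus}, {\cite[Section 5]{Hei}}]\label{prop:kraus}
For $s\geq2$, $f$ is $s$-convex if and only if $f\in C^2$ and $K_f(x;y)\succeq0$ for all $x>0$ and $y\in(0,\infty)^s$.
\end{proposition}

Kraus took $x$ among the nodes. The version with arbitrary $x$ is Hein\"avaara's.

\subsection{Symmetric channels}

The \emph{$q$-ary symmetric channel} $W_\delta$ has diagonal entries $1-\delta$ and off-diagonal entries $\delta/(q-1)$. Its first row is $w_\delta\triangleq\Delta_0W_\delta$. Throughout, $q\geq2$ and $0<\delta<\frac{q-1}{q}$, and we attach to $\delta$ the parameters $t>0$ and $\lambda\in(0,1)$ given by:
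\begin{equation}\label{eq:param}
\delta=\frac{q-1}{t+q},\qquad\lambda=1-\frac{q\delta}{q-1}=\frac{t}{t+q},\qquad W_\delta=\frac{tI+J}{t+q}=\lambda I+(1-\lambda)\one\unif.
\end{equation}
By \cite[Theorem 2]{MP}, a $q\times q$ channel $V$ with entries at least $\nu$ satisfies $W_\delta\lnge V$ whenever:
\begin{equation}\label{eq:MP}
\delta\leq\frac{\nu}{1-(q-1)\nu+\frac{\nu}{q-1}}.
\end{equation}
The proof goes through degradation, for which \eqref{eq:MP} is best possible.

Now give $[q]$ the structure of an Abelian group, written additively with identity $0$. The \emph{additive noise channel} with noise pmf $v$ is the matrix $\cir(v)$ with entries $[\cir(v)]_{x,y}=v_{y-x}$. Matrices of this form, with $v\in\R^q$ arbitrary, commute with each other and are closed under transposition. Let:
$$\cL_\delta\triangleq\{v\in\cP_q:W_\delta\lnge\cir(v)\},\qquad\gamma\triangleq\frac{1-\delta}{1-\delta+\frac{\delta}{(q-1)^2}}.$$
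By \cite[Theorem 3]{MP}, $\cL_\delta$ is closed and convex, and:
\begin{equation}\label{eq:sandwich}
\conv\{\text{rows of }W_\delta\text{ and of }W_\gamma\}\subseteq\cL_\delta\subseteq\{v\in\cP_q:\|v-\unif\|_{\ell^2}\leq\|w_\delta-\unif\|_{\ell^2}\}.
\end{equation}

\subsection{Main questions and motivation}\label{sub:questions}

Less noisy domination is useful because it transfers impossibility results from a well-understood channel $W$ to another channel $V$. Such results are often phrased in terms of an $f$-divergence, so one wants to know \emph{exactly which divergences characterize $\lnge$}. The transferred result is strongest when $W$ is as noisy as possible, so one also wants \emph{the largest $\delta$ that can replace the right hand side of \eqref{eq:MP}} when only less noisy domination is required. Lastly, \cite[Section II-C]{MP} reports numerical evidence that both inclusions in \eqref{eq:sandwich} are strict and that $\cL_\delta$ is strictly convex, and leaves these statements unproved.

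\section{Main results}\label{sec:main}

We answer three questions.
\begin{enumerate}
\item \emph{Does any function that is not operator convex characterize $\lnge$?}\\
No, although many do at each fixed output size (Theorem \ref{thm:f}).
\item \emph{What is the best minimum entry criterion for $W_\delta\lnge V$?}\\
Theorem \ref{thm:min} gives it for all input and output alphabet sizes.
\item \emph{Is $\cL_\delta$ strictly convex, and are the inclusions in \eqref{eq:sandwich} strict?}\\
The first holds exactly for prime $q$, and the second for all $q\geq3$ (Theorem \ref{thm:add}).
\end{enumerate}

\subsection{The $f$-divergences that characterize the less noisy preorder}

An affine $f$ gives a constant divergence, so we exclude this case.

\begin{theorem}[Classification of Characterizing $f$-Divergences]\label{thm:f}
Let $f:(0,\infty)\to\R$ be convex and not affine.
\begin{enumerate}
\item $f$ characterizes $\lnge$ if and only if $f$ is operator convex.
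\item For every $s\geq2$:
$$f\text{ is $s$-convex}\;\Rightarrow\;f\text{ characterizes $\lnge$ at output size $s$}\;\Rightarrow\;f\text{ is $(s-1)$-convex}.$$
Moreover, $f$ is $s$-convex if and only if every dilation $x\mapsto f(cx)$, $c>0$, characterizes $\lnge$ at output size $s$.
\item Suppose that $s\geq3$, or that $s=2$ and $f\in C^2$. Then $f$ characterizes $\lnge$ at output size $s$ if and only if $f\in C^2$ and:
\begin{equation}\label{eq:straddle}
K_f(x;y)\succeq0\quad\text{for all }x>0\text{ and all }y\in(0,\infty)^s\text{ with }\min_iy_i\leq1\leq\max_iy_i.
\end{equation}
\end{enumerate}
\end{theorem}

The ``if'' direction of part 1 is the theorem of \cite{MZ}. Part 2 extends it to a strictly larger class of functions at every output size, with no restriction on the input alphabet or on $W$. For instance, a $C^2$ function with $f''>0$ is $2$-convex when $(f'')^{-1/3}$ is concave \cite[Section 2]{HaTo}. Hence, $\sum_i(P_i-Q_i)^2/\min(P_i,Q_i)$ characterizes domination of binary-output channels, although its generator is not even $C^3$.

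The necessity statements use only the implication $W\lnge V\Rightarrow W\succeq_fV$, and only for strictly positive binary-input channels. So $D_f$ is monotone under $\lnge$ precisely when $f$ is operator convex. In particular, R\'enyi divergence of order $p\in(0,\infty)$ characterizes $\lnge$ if and only if $p\leq2$.

\subsection{The optimal minimum entry criterion}

Fix $q,r\geq2$ and $0<\nu<1/r$, and define:
$$\theta\triangleq1-r\nu,\qquad\alpha\triangleq\frac{\theta^2}{\nu},\qquad\beta\triangleq\frac{\theta^2}{\theta+\nu},$$
$$\Phi(t,\omega)\triangleq t^2\big[t^2-(q-1)(\alpha+\beta)(t+1)\big]+\omega\alpha\big[(\alpha+2\beta)(t+1)(t+q)-2t^2\big].$$
For $1\leq k\leq q-1$, let $t_k$ be the positive root of $t^2=(\alpha+\beta)k(t+q-k)$. If $q,r\geq3$, let $t_0$ be the largest real root of the quartic $t\mapsto\Phi(t,\lfloor(q-1)^2/4\rfloor)$. Otherwise, let $t_0=0$.

\begin{theorem}[Optimal Minimum Entry Criterion]\label{thm:min}
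$W_\delta\lnge V$ for every $q\times r$ channel $V$ with entries at least $\nu$ if and only if:
\begin{equation}\label{eq:opt}
\delta\leq\delta_{q,r}(\nu)\triangleq\frac{q-1}{q+\max\{t_0,t_1,\dots,t_{q-1}\}}.
\end{equation}
For $\delta\leq\frac12$, this condition is equivalent to:
\begin{equation}\label{eq:simple}
\frac{\big(1-\frac{q\delta}{q-1}\big)^2}{\delta(1-\delta)}\geq(1-r\nu)^2\left(\frac1\nu+\frac1{1-(r-1)\nu}\right).
\end{equation}
If $q$ is odd and $r\geq3$, then $t_0$ may be replaced in \eqref{eq:opt} by the positive root of $2t^2=\alpha(q-1)(t+q)$.
\end{theorem}

For $r=q\geq3$, the threshold $\delta_{q,q}(\nu)$ is strictly larger than the bound \eqref{eq:MP} at every $\nu\in(0,1/q)$. Both are asymptotic to $\nu$ when $q\nu\to0$, but their ratio is unbounded. At $\nu=(1-q^{-1/2})/q$, the bound \eqref{eq:MP} is asymptotic to $q^{-1/2}$ as $q\to\infty$, whereas $\delta_{q,q}(\nu)\to\frac12$. These comparisons are checked in subsection \ref{sub:compare}.

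\subsection{The additive less noisy domination region}

Boundaries are taken within the hyperplane $\{v\in\R^q:v\one=1\}$, and a convex set is \emph{strictly convex} if its boundary contains no line segment. For $v$ in this hyperplane, put:
$$A_v\triangleq W_\delta^{-1}\cir(v),\qquad M(v)\triangleq\diag(v)-A_v^T\diag(w_\delta)A_v.$$

\begin{theorem}[Geometry of the Additive Domination Region]\label{thm:add}
For every Abelian group of order $q\geq2$ and every $\delta\in\big(0,\frac{q-1}{q}\big)$:
\begin{enumerate}
\item $\cL_\delta=\{v\in\cP_q:M(v)\succeq0\}$.
\item $\cL_\delta$ is strictly convex if and only if $q$ is prime.
\item If $q\geq3$, then $\cL_\delta$ is not a polytope, and both inclusions in \eqref{eq:sandwich} are strict.
\end{enumerate}
\end{theorem}

\subsection{Outline}

Section \ref{sec:f} proves Theorem \ref{thm:f}. Section \ref{sec:min} reduces domination by $W_\delta$ to a comparison of variances and deduces Theorem \ref{thm:min}. Section \ref{sec:add} combines the same reduction with an uncertainty principle to prove Theorem \ref{thm:add}.

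\section{Characterizations of the less noisy preorder by $f$-divergences}\label{sec:f}

\subsection{Sufficient conditions}

The value $D_f(PV\|QV)$ depends on $f$ at only $s$ points when $V$ has $s$ outputs. We will replace $f$ by a smaller function that agrees with $f$ at these points and to which Proposition \ref{prop:quad} applies. The construction is in the spirit of L\"owner's rational interpolation of matrix monotone functions \cite{Low}.

\begin{lemma}[Rational Minorant]\label{lem:minorant}
Let $f\in C^2$ and $y\in(0,\infty)^s$ satisfy $K_f(x;y)\succeq0$ for all $x>0$. Then there are $m\leq s-1$, affine functions $\ell_0,\dots,\ell_m$, and $\tau_1,\dots,\tau_m\in[0,1]$ such that:
\begin{equation}\label{eq:F}
F(x)=\ell_0(x)+\sum_{j=1}^m\frac{\ell_j(x)^2}{1-\tau_j+\tau_jx}
\end{equation}
satisfies $F\leq f$ on $(0,\infty)$ and $F(y_i)=f(y_i)$ for all $i$.
\end{lemma}

\begin{proof}
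Let $L_{ij}(x)\triangleq f(y_i)+f[y_i,y_j](x-y_i)$. This is the secant line of $f$ through $y_i$ and $y_j$, or the tangent line if $y_i=y_j$. So $L(x)$ is a symmetric matrix that is affine in $x$. Newton's interpolation formula gives:
$$f(x)-L_{ij}(x)=(x-y_i)(x-y_j)f[y_i,y_j,x].$$
Hence, $f(x)J-L(x)\succeq0$ for all $x>0$. Define:
$$F(x)\triangleq\sup\big\{c^TL(x)c:c\in\R^s,\ \one^Tc=1\big\}.$$
Then $F\leq f$. Taking $c$ to be the $i$th standard basis vector gives $F(y_i)\geq L_{ii}(y_i)=f(y_i)$.

It remains to compute $F$. Parametrize the hyperplane $\one^Tc=1$ affinely by $a\in\R^{s-1}$. Then:
$$c^TL(x)c=\ell_0(x)+2\sum_{j=1}^{s-1}a_j\ell_j(x)-a^T(N_0+xN_1)a$$
with affine $\ell_j$ and symmetric $N_0,N_1$. For each $x>0$, this is bounded above in $a$, so $N_0+xN_1\succeq0$. Letting $x\to0$ and $x\to\infty$ gives $N_0,N_1\succeq0$.

After a linear change of the variable $a$, we may assume that $N_0+N_1=I_m\oplus0$. Both matrices then vanish outside the leading $m\times m$ block. After an orthogonal change within that block, $N_1=\diag(\tau_1,\dots,\tau_m)\oplus0$ with $\tau_j\in[0,1]$. The quadratic term is now $\sum_{j\leq m}(1-\tau_j+\tau_jx)a_j^2$. Boundedness forces $\ell_j\equiv0$ for $j>m$, and maximizing over $a_1,\dots,a_m$ yields \eqref{eq:F}.
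\end{proof}

\begin{proposition}[Sufficiency]\label{prop:suff}
If $s\geq2$ and a non-affine convex $f\in C^2$ satisfies \eqref{eq:straddle}, then $f$ characterizes $\lnge$ at output size $s$.
\end{proposition}

\begin{proof}
Suppose that $W\lnge V$, where $V$ has at most $s$ outputs, and let $P,Q\in\cP_q^\circ$. Put $y_i=(PV)_i/(QV)_i$, repeating nodes if there are fewer than $s$. These ratios have mean $1$ under $QV$, so $\min_iy_i\leq1\leq\max_iy_i$, and Lemma \ref{lem:minorant} supplies a function $F$. Write $\ell_j(x)=a_jx+b_j$, and set $z_j=a_jP+b_jQ$ and $R_j=\tau_jP+(1-\tau_j)Q\in\cP_q^\circ$. By \eqref{eq:F}:
$$D_F(PW\|QW)=\ell_0(1)+\sum_{j=1}^m\|z_jW\|_{R_jW}^2,$$
and the same identity holds for $V$. Using $F\leq f$, then \eqref{eq:quad}, and then $F(y_i)=f(y_i)$, we obtain:
$$D_f(PW\|QW)\geq D_F(PW\|QW)\geq D_F(PV\|QV)=D_f(PV\|QV).$$
For general $P,Q$, apply this to $(1-\epsilon)P+\epsilon\unif$ and $(1-\epsilon)Q+\epsilon\unif$. Both $f$-divergences are convex and lower semicontinuous in $\epsilon\in[0,1]$ and finite for $\epsilon>0$, so they converge to their values at $0$ as $\epsilon\to0$. Thus, $W\succeq_fV$.

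For the converse, we first note that $f''(1)>0$. Otherwise, taking $x=y_1=1$ in \eqref{eq:straddle} gives a positive semidefinite matrix whose $(1,1)$ entry is zero. Its $(1,2)$ entry $f[1,y_2,1]$ then vanishes for every $y_2>0$, which makes $f$ affine. We now use the local approximation argument of \cite{MP,MZ}. For $R\in\cP_q^\circ$ and zero-sum $z$:
$$D_f\big((R+\epsilon z)W\,\|\,RW\big)=f(1)+\tfrac12f''(1)\,\epsilon^2\|zW\|_{RW}^2+o(\epsilon^2),$$
and likewise for $V$. So $W\succeq_fV$ implies \eqref{eq:quad}.
\end{proof}

\subsection{Necessary conditions}

To extract matrix inequalities from channel comparisons, we use spectral measures as the distributions of likelihood ratios.

\begin{lemma}[Channels from Matrices]\label{lem:spectral}
Suppose that $W\lnge V\Rightarrow W\succeq_fV$ for all strictly positive binary-input channels such that $V$ has at most $s$ outputs. Let $X_1,X_2$ be positive definite Hermitian matrices of any common size, and let $Y=(X_1+X_2)/2$. Let $\xi$ be a unit vector that lies in the span of at most $s$ eigenvectors of $Y$ and satisfies $\xi^*Y\xi=1$. Then:
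\begin{equation}\label{eq:mid}
\xi^*f(Y)\xi\leq\tfrac12\,\xi^*f(X_1)\xi+\tfrac12\,\xi^*f(X_2)\xi.
\end{equation}
\end{lemma}

\begin{proof}
By the spectral theorem, there are finitely supported probability measures $\mu_V,\mu_W$ on $(0,\infty)$ such that for every function $h$:
$$\int h\,d\mu_V=\xi^*h(Y)\xi,\qquad\int h\,d\mu_W=\tfrac12\,\xi^*h(X_1)\xi+\tfrac12\,\xi^*h(X_2)\xi.$$
Both have mean $1$, and $\mu_V$ has at most $s$ atoms. Let $V$ be the strictly positive channel whose outputs are the atoms $y$ of $\mu_V$ and whose two rows are $(\mu_V(y))_y$ and $(y\mu_V(y))_y$. Define $W$ from $\mu_W$ in the same way.

Every zero-sum vector in $\R^2$ is a multiple of $z=(-1,1)$. For $R=(1-\tau,\tau)\in\cP_2^\circ$ and $c=(1-\tau)/\tau$, the two sides of \eqref{eq:quad} are the integrals against $\mu_W$ and $\mu_V$ of:
$$h(y)=\frac{(y-1)^2}{1-\tau+\tau y}=\frac1\tau\left(y-c-2+\frac{(1+c)^2}{y+c}\right).$$
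This function is operator convex, so \eqref{eq:quad} holds and $W\lnge V$. By hypothesis:
$$\int f\,d\mu_V=D_f(\Delta_1V\|\Delta_0V)\leq D_f(\Delta_1W\|\Delta_0W)=\int f\,d\mu_W,$$
which is \eqref{eq:mid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:f}]
We begin with part 2.

\textbf{Part 2:} The first implication follows from Propositions \ref{prop:kraus} and \ref{prop:suff}. It also applies to all dilations of an $s$-convex function, since these are $s$-convex.

For the second implication, let $X_1,X_2$ be positive definite of size $s-1$ with midpoint $Y$. Let $\xi$ be any unit vector, and put $c=\xi^*Y\xi$. Choose $p\in(0,1)$ with $pc<1$, and let $\eta=(1-pc)/(1-p)>0$. The $s\times s$ matrices $X_1\oplus\eta$ and $X_2\oplus\eta$ and the vector $(\sqrt p\,\xi,\sqrt{1-p})$ satisfy the conditions of Lemma \ref{lem:spectral}. The terms $(1-p)f(\eta)$ cancel in the resulting inequality, leaving \eqref{eq:mid} for $X_1,X_2,\xi$. So $X\mapsto f(X)$ is midpoint convex on matrices of size $s-1$. It is continuous, and hence convex.

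Finally, suppose that all dilations of $f$ characterize $\lnge$ at output size $s$. Given $X_1,X_2$ of size $s$ and a unit vector $\xi$, put $c=\xi^*Y\xi$. Applying Lemma \ref{lem:spectral} to $f(c\,\cdot)$, $X_1/c$ and $X_2/c$ gives \eqref{eq:mid}. So $f$ is $s$-convex.

\textbf{Part 1:} This follows by applying part 2 for every $s$.

\textbf{Part 3:} Sufficiency is Proposition \ref{prop:suff}. Suppose that $f$ characterizes $\lnge$ at output size $s$. If $s\geq3$, then $f$ is $2$-convex by part 2, so $f\in C^2$ by Proposition \ref{prop:kraus}. If $s=2$, then $f\in C^2$ by assumption.

By continuity, it is enough to prove \eqref{eq:straddle} when $\min_iy_i<1<\max_iy_i$. In that case, there are $\xi_1,\dots,\xi_s>0$ with $\sum_i\xi_i^2=\sum_i\xi_i^2y_i=1$. Given $h\in\R^s$, define:
$$\xi=(\xi_1,\dots,\xi_s,0)^T,\qquad Y=\diag(y_1,\dots,y_s,x),\qquad H=\begin{pmatrix}0&h\\h^T&0\end{pmatrix},$$
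and let $\varphi(\epsilon)=\xi^Tf(Y+\epsilon H)\xi$. Lemma \ref{lem:spectral} applied to $Y\pm\epsilon H$ gives $\varphi(\epsilon)+\varphi(-\epsilon)\geq2\varphi(0)$ for small $\epsilon$. By the Daleckii--Krein formula \cite[Section 2.3]{Hiai}, $f(Y+\epsilon H)$ is twice differentiable in $\epsilon$, and its second derivative at $0$ has entries $2\sum_kf[Y_{ii},Y_{kk},Y_{jj}]H_{ik}H_{kj}$. Therefore:
$$0\leq\varphi''(0)=2\sum_{i,j=1}^s(\xi_ih_i)(\xi_jh_j)f[y_i,y_j,x].$$
Since $h$ is arbitrary and every $\xi_i$ with $i\leq s$ is positive, $K_f(x;y)\succeq0$.
\end{proof}

\section{Less noisy domination of general channels}\label{sec:min}

\subsection{Reduction to a comparison of variances}

The proof of \cite[Proposition 11]{MP} compares two symmetric channels by inverting \eqref{eq:quad} and then passing to point masses. The next lemma applies that idea to an arbitrary $V$. Related variance comparisons for quantum channels, introduced by Zhu and Wang, are studied in \cite{Hirche}.

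\begin{lemma}[Point Mass Criterion]\label{lem:point}
Let $V$ be a $q\times r$ channel and $A=W_\delta^{-1}V$. Then $W_\delta\lnge V$ if and only if:
$$\forall x\in[q],\quad M_x\triangleq\diag(\Delta_xV)-A^T\diag(\Delta_xW_\delta)A\succeq0.$$
For every $g\in\R^r$, we have:
\begin{equation}\label{eq:var}
g^TM_xg=\Var_{\Delta_xV}(g)-\lambda^{-2}\Var_{\Delta_xW_\delta}(Vg).
\end{equation}
If $V$ is strictly positive, then $M_x\succeq0$ if and only if \eqref{eq:quad} holds for $W=W_\delta$, $R=\Delta_x$ and all zero-sum $z$.
\end{lemma}

\begin{proof}
Let $R$ be a pmf with $RV$ strictly positive. As $W_\delta$ is invertible, \eqref{eq:quad} holds for all $z$ if and only if $\diag(RW_\delta)^{1/2}A\diag(RV)^{-1/2}$ has operator norm at most $1$. This is equivalent to $\diag(RV)\succeq A^T\diag(RW_\delta)A$, which proves the last claim. Both sides of this matrix inequality are linear in $R$. So it holds on $\cP_q^\circ$ if and only if it holds at the point masses, and the first claim follows from Proposition \ref{prop:quad}.

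The quantity $g^TM_xg$ is the second moment of $g$ under $\Delta_xV$ minus that of $Ag$ under $\Delta_xW_\delta$. The two means agree because $W_\delta A=V$. By \eqref{eq:param}, $Vg$ differs from $\lambda Ag$ by a constant vector. This proves \eqref{eq:var}.
\end{proof}

As a by-product, we can evaluate the quantity $\delta^\star(V)\triangleq\sup\{\delta<\frac{q-1}{q}:W_\delta\lnge V\}$ of \cite[Section VI]{MP}.

\begin{corollary}[Formula for $\delta^\star$]
Let $V$ be strictly positive. Define the $(q-1)\times(q-1)$ matrices $\Gamma=qI-J$ and $G_x=\big(\sum_yV_{iy}V_{jy}/V_{xy}-1\big)_{i,j\neq x}$. Then:
$$\delta^\star(V)=\frac{q-1}{q+\max_x\lambda_{\max}(T_x)},\qquad T_x\triangleq\begin{pmatrix}G_x&G_x^{1/2}\Gamma^{1/2}\\\Gamma^{1/2}G_x^{1/2}&0\end{pmatrix}.$$
\end{corollary}

\begin{proof}
For zero-sum $z$, let $\zeta=(z_i)_{i\neq x}$. At $R=\Delta_x$, the two sides of \eqref{eq:quad} are $\zeta N\zeta^T$ and $\zeta G_x\zeta^T$, where $N=\frac{t^2}{t+q}\big(I+\frac{J}{t+1}\big)$. In particular, $G_x\succeq0$. Since $N^{-1}=(tI+\Gamma)/t^2$, the condition $N\succeq G_x$ is equivalent to $t^2I\succeq tG_x+G_x^{1/2}\Gamma G_x^{1/2}$. By taking a Schur complement, this is equivalent to $tI\succeq T_x$.
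\end{proof}

We also need a dual form of variance comparison.

\begin{lemma}[Duality]\label{lem:dual}
Let $p\in\cP_r^\circ$, $\mu\in\cP_r$ and $\kappa>0$. Then $\Var_\mu(g)\leq\kappa\Var_p(g)$ for all $g$ if and only if $\|z\|_p^2\leq\kappa\|z\|_\mu^2$ for all zero-sum $z$ supported in $\supp\mu$.
\end{lemma}

\begin{proof}
Both statements are trivial if $\mu$ is a point mass. Otherwise, the Cauchy--Schwarz inequality and its equality case show that $\Var_\mu(g)$ is the maximum of $(zg)^2/\|z\|_\mu^2$ over such $z\neq0$. They also show that $\|z\|_p^2$ is the maximum of $(zg)^2/\Var_p(g)$ over non-constant $g$. So both statements say that $(zg)^2\leq\kappa\|z\|_\mu^2\Var_p(g)$ for all such $z$ and $g$.
\end{proof}

\subsection{The extremal channels}

The first step below is the decomposition into deterministic maps used in the proof of \cite[Theorem 2]{MP}. We then show that only maps with two or three values matter, and solve these cases.

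\begin{proof}[Proof of Theorem \ref{thm:min}]
Write $n=q-1$ and $\sigma=t^2/(t+q)$.

\textbf{Step 1: Deterministic maps.} For $\phi:[q]\to[r]$, let $V_\phi$ be the channel whose row $x$ is $p_{\phi(x)}$, where $p_y\triangleq\nu\one^T+\theta\Delta_y$. If $V$ has entries at least $\nu$, then $(V-\nu J)/\theta$ is stochastic, so $V$ is a convex combination of the $V_\phi$. The channels dominated by $W_\delta$ form a convex set, by convexity of Kullback--Leibler divergence. So it is necessary and sufficient that $W_\delta\lnge V_\phi$ for all $\phi$.

The vector $V_\phi g$ differs from $\theta\,g\circ\phi$ by a constant. By Lemma \ref{lem:point}, our condition is therefore:
\begin{equation}\label{eq:phi}
\forall x,\phi,g,\quad\theta^2\Var_{\Delta_xW_\delta}(g\circ\phi)\leq\lambda^2\Var_{p_{\phi(x)}}(g).
\end{equation}

\textbf{Step 2: At most three values.} Fix $x$, $g$ and $y_0=\phi(x)$. Let $y_+$ and $y_-$ be letters at which $g$ is largest and smallest. The right hand side of \eqref{eq:phi} does not depend on $\phi(i)$ for $i\neq x$, and the left hand side is convex in each value $g(\phi(i))$. So we can move these $\phi(i)$ into $\{y_+,y_-\}$ one at a time without decreasing the left hand side.

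Let $\mu$ be the image of $\Delta_xW_\delta$ under the resulting map. If $\mu$ is a point mass, then \eqref{eq:phi} is trivial. Otherwise, the non-zero entries of $m\triangleq(t+q)\mu$, listed with $y_0$ first, have one of two forms:
\begin{itemize}
\item[(I)] $(t+q-k,\,k)$ with $1\leq k\leq n$,
\item[(II)] $(t+1,\,k,\,l)$ with $k,l\geq1$ and $k+l=n$.
\end{itemize}
Every vector of type (I) arises from some $\phi$. Every vector of type (II) arises if $q,r\geq3$, and none arises otherwise. By Lemma \ref{lem:dual}, \eqref{eq:phi} holds if and only if each of these vectors $m$ satisfies:
\begin{equation}\label{eq:z}
\beta z_{y_0}^2+\alpha\sum_{y\neq y_0}z_y^2\leq\sigma\sum_{y\in\supp m}\frac{z_y^2}{m_y}\quad\text{for all zero-sum $z$ supported in $\supp m$}.
\end{equation}

\textbf{Step 3: Two values.} For type (I), we may take $z=(-1,1)$, and \eqref{eq:z} becomes:
\begin{equation}\label{eq:A}
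t^2\geq(\alpha+\beta)k(t+q-k),\qquad k=1,\dots,n.
\end{equation}
Equivalently, $t\geq\max\{t_1,\dots,t_n\}$. This proves \eqref{eq:opt} if $q=2$ or $r=2$.

\textbf{Step 4: Three values.} Let $q,r\geq3$. Put $c_0=\sigma/(t+1)-\beta$, and $c_k=\sigma/k-\alpha$ for real $k>0$. For type (II), substituting $z=(-z_1-z_2,z_1,z_2)$ turns \eqref{eq:z} into:
$$N_{k,l}(t)\triangleq\begin{pmatrix}c_0+c_k&c_0\\c_0&c_0+c_l\end{pmatrix}\succeq0.$$
For real $k,l>0$ with $k+l=n$, we compute:
\begin{align*}
kl\det N_{k,l}(t)&=c_0(\sigma n-2\alpha kl)+(\sigma-\alpha k)(\sigma-\alpha l)\\
&=\sigma(\sigma+nc_0-n\alpha)+kl\,\alpha(\alpha-2c_0)\;=\;\frac{\Phi(t,kl)}{(t+1)(t+q)},
\end{align*}
where the last equality uses $\sigma+n\sigma/(t+1)=t^2/(t+1)$.

Assume \eqref{eq:A}. The diagonal entries of $N_{k,l}(t)$ are then non-negative, because for integers $1\leq k\leq n$:
\begin{equation}\label{eq:diag}
c_0+c_k\geq\sigma\left(\frac1{t+q-k}+\frac1k\right)-\alpha-\beta=\frac{t^2}{k(t+q-k)}-\alpha-\beta\geq0.
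\end{equation}
So $N_{k,l}(t)\succeq0$ if and only if $\Phi(t,kl)\geq0$. Now $\Phi(t,\omega)$ is affine in $\omega$, and $\Phi(t,0)\geq0$ by \eqref{eq:A} with $k=n$. Hence, all conditions of type (II) follow from the one with the largest product $kl=\lfloor n^2/4\rfloor$, namely $k=\lfloor n/2\rfloor$ and $l=\lceil n/2\rceil$.

Consider this matrix as a function of all $t\geq0$. Both $\sigma$ and $\sigma/(t+1)$ are strictly increasing, so its smallest eigenvalue is strictly increasing. That eigenvalue is negative at $t=0$ and positive for large $t$. Its unique zero is thus the largest root of the determinant, which is $t_0$. So the matrix is positive semidefinite if and only if $t\geq t_0$. This proves \eqref{eq:opt}.

\textbf{Step 5: Simplifications.} Assume \eqref{eq:A}. We have $\det N_{n/2,n/2}(t)=c_{n/2}(2c_0+c_{n/2})$, and $2c_0+c_{n/2}=2(c_0+c_n)+\alpha>0$ by \eqref{eq:diag}. So $\Phi(t,n^2/4)\geq0$ if and only if $c_{n/2}\geq0$, that is:
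\begin{equation}\label{eq:B}
2t^2\geq\alpha n(t+q).
\end{equation}
As $\Phi$ is affine in $\omega$, \eqref{eq:A} and \eqref{eq:B} together imply \eqref{eq:opt} for all $q$ and $r$. They are equivalent to \eqref{eq:opt} when $q$ is odd and $r\geq3$.

Finally, $\delta\leq\frac12$ means that $t\geq q-2$. In this range, $k(t+q-k)$ is increasing in $k\leq n$, and $2(t+1)\geq t+q$. So \eqref{eq:A} and \eqref{eq:B} all follow from the single necessary condition $t^2\geq(\alpha+\beta)n(t+1)$. This condition is \eqref{eq:simple}, since:
\begin{equation}\label{eq:ratio}
\frac{\lambda^2}{\delta(1-\delta)}=\frac{t^2}{(q-1)(t+1)}.
\end{equation}
This completes the proof.
\end{proof}

\subsection{Comparison with the degradation bound}\label{sub:compare}

Let $r=q\geq3$, $n=q-1$ and $\rho=\theta/\nu$. Then $\alpha=\rho^2/(\rho+q)$ and $\beta=\alpha/(\rho+1)$, and the bound \eqref{eq:MP} reads $t\geq n\rho$. At $t=n\rho$, we have $k(t+q-k)\leq n^2(\rho+1)$ and $t+q\leq n(\rho+q)$, so:
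$$(\alpha+\beta)k(t+q-k)\leq\frac{\rho+2}{\rho+q}\,t^2<t^2,\qquad\alpha n(t+q)\leq t^2<2t^2.$$
Thus, \eqref{eq:A} and \eqref{eq:B} still hold for slightly smaller $t$, and $\delta_{q,q}(\nu)$ strictly exceeds the bound \eqref{eq:MP}.

The root $t_n$ lies between $(\alpha+\beta)n$ and $(\alpha+\beta)n+1$. If $\alpha\geq1$, then $t_n\geq q-2$, and Step 5 gives $\delta_{q,q}(\nu)=n/(q+t_n)$. When $q\nu\to0$, we have $\alpha+\beta\sim\rho\sim1/\nu$, so both bounds are asymptotic to $\nu$. When $\theta=q^{-1/2}$ and $q\to\infty$, we have $\alpha=1/(1-\theta)$ and $\beta\leq\theta$, so $t_n/q\to1$ and $\delta_{q,q}(\nu)\to\frac12$. In the same limit $\rho\sim\sqrt q$, so the bound \eqref{eq:MP} is asymptotic to $q^{-1/2}$.

\section{Less noisy domination of additive noise channels}\label{sec:add}

\subsection{The boundary of the domination region}

Take $V=\cir(v)$ in Lemma \ref{lem:point}. Then $M_0=M(v)$. The permutation matrices of group translations commute with $A_v$, so each $M_x$ is conjugate to $M_0$ by such a matrix. This proves part 1 of Theorem \ref{thm:add}.

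For any $v$ with $v\one=1$, we have $A_v\one=\one$ and $w_\delta A_v=v$, so $M(v)\one=0$. Let $\psi(v)$ be the smallest eigenvalue of $M(v)$ on $\one^\perp$. Each map $v\mapsto g^TM(v)g$ is concave, so $\psi$ is concave, and $\psi(\unif)=1/q>0$. The diagonal entries of $M(v)$ show that $M(v)\succeq0$ forces $v\geq0$. Consequently:
\begin{equation}\label{eq:boundary}
\cL_\delta=\{v:\psi(v)\geq0\},\qquad\partial\cL_\delta=\{v:\psi(v)=0\}.
\end{equation}
So a point $v\in\cL_\delta$ lies on the boundary if and only if $M(v)g=0$ for some non-constant $g$. The next lemma shows that a segment through such a point constrains $g$ in two ways.

\begin{lemma}[Segments in the Domination Region]\label{lem:segment}
If $v+d$ and $v-d$ belong to $\cL_\delta$ and $M(v)g=0$, then $\cir(d)g=0$, and $g$ is constant on $\supp d$.
\end{lemma}

\begin{proof}
Let $\Lambda=\diag(w_\delta)=\frac{\delta}{q-1}I+\lambda\Delta_0^T\Delta_0$. Since $d$ is zero-sum, $B\triangleq W_\delta^{-1}\cir(d)=\lambda^{-1}\cir(d)$. Expanding $M$ gives:
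$$M(v\pm d)=M(v)\pm M'-B^T\Lambda B,\qquad M'=\diag(d)-B^T\Lambda A_v-A_v^T\Lambda B.$$
The two non-negative numbers $g^TM(v\pm d)g$ have sum $-2(Bg)^T\Lambda(Bg)$. As $\Lambda$ is positive definite, $Bg=0$ and both numbers are zero. Positive semidefiniteness then gives $M(v\pm d)g=0$, so $M'g=0$.

The matrix $B$ is normal, so $B^Tg=0$ as well. Moreover, $B^T$ commutes with $A_v$, and $\lambda\Delta_0B=d$. Therefore:
$$\diag(d)g=B^T\Lambda A_vg=\frac{\delta}{q-1}A_vB^Tg+(\Delta_0A_vg)\,d^T=(\Delta_0A_vg)\,d^T.$$
Hence, $g_y=\Delta_0A_vg$ whenever $d_y\neq0$.
\end{proof}

\subsection{Strict convexity and strictness of the inclusions}

We use Tao's uncertainty principle \cite{Tao}: if $q$ is prime and $h:\mathbb{Z}/q\mathbb{Z}\to\mathbb{C}$ is non-zero with Fourier transform $\hat h$, then $|\supp h|+|\supp\hat h|\geq q+1$.

\begin{proof}[Proof of Theorem \ref{thm:add}]
Part 1 was proved above.

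\textbf{Part 2:} Let $q$ be prime, and suppose that $\partial\cL_\delta$ contains the segment from $v-d$ to $v+d$ with $d\neq0$. Choose a non-constant $g$ with $M(v)g=0$. By Lemma \ref{lem:segment}, we can subtract a constant from $g$ to obtain $h\neq0$ that vanishes on $\supp d$. Since $\cir(d)\one=0$, we also have $\cir(d)h=0$. The Fourier transform of $\cir(d)h$ is the product of $\hat h$ and the complex conjugate of $\hat d$. So $h$ and $d$ have disjoint supports, as do $\hat h$ and $\hat d$, and:
$$|\supp h|+|\supp\hat h|+|\supp d|+|\supp\hat d|\leq2q.$$
The uncertainty principle makes the left hand side at least $2q+2$, which is a contradiction.

If $q$ is composite, the group has a subgroup $\mathcal H$ with $1<|\mathcal H|<q$. Let $p$ be any pmf supported in $\mathcal H$, and let $v=pW_\delta$. Then $\cir(v)=W_\delta\cir(p)$, so $v\in\cL_\delta$ by degradation, and $A_v=\cir(p)$. The indicator function $g$ of $\mathcal H$ is non-constant and satisfies $A_vg=g$. Hence:
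$$g^TM(v)g=v(\mathcal H)-w_\delta(\mathcal H)=0.$$
So all these points $v$ lie in $\partial\cL_\delta$, and they form a simplex of dimension $|\mathcal H|-1\geq1$.

\textbf{Part 3:} Let $q\geq3$ and $n=q-1$. We study $\cL_\delta$ near the point:
$$w_\gamma=\frac{(1,\,t+1,\dots,t+1)}{nt+q}.$$
Here, $W_\gamma=\lambda'I+(1-\lambda')\one\unif$ with $\lambda'=-t/(nt+q)$. Thus, $|\lambda'|<\lambda$ and $\gamma>\delta$, and \eqref{eq:ratio} shows that:
$$\frac{\lambda'^2}{\gamma(1-\gamma)}=\frac{t^2}{n(t+1)}=\frac{\lambda^2}{\delta(1-\delta)}.$$
Let $\bar g$ and $S(g)$ be the mean and variance of $g$ under the uniform pmf on the non-zero group elements. Then $\Var_{w_\delta}(g)=\delta(1-\delta)(g_0-\bar g)^2+\delta S(g)$, and likewise for $w_\gamma$. By \eqref{eq:var}:
$$g^TM(w_\gamma)g=\Var_{w_\gamma}(g)-\frac{\gamma(1-\gamma)}{\delta(1-\delta)}\Var_{w_\delta}(g)=\frac{\gamma(\gamma-\delta)}{1-\delta}\,S(g).$$
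So $M(w_\gamma)\succeq0$, its kernel is spanned by $\one$ and $\Delta_0^T$, and $w_\gamma\in\partial\cL_\delta$. On the other hand, $w_\gamma$ is strictly positive and $\|w_\gamma-\unif\|_{\ell^2}=(|\lambda'|/\lambda)\|w_\delta-\unif\|_{\ell^2}$. It is therefore an interior point of the outer set in \eqref{eq:sandwich}, and the second inclusion is strict.

Lemma \ref{lem:segment} with $g=\Delta_0^T$ shows that $w_\gamma$ is an extreme point of $\cL_\delta$, because $\cir(d)\Delta_0^T=0$ forces $d=0$. Zero is a simple eigenvalue of $M(w_\gamma)$ on $\one^\perp$, so $\psi$ is differentiable at $w_\gamma$. Its gradient there is non-zero, since $\psi$ is concave and $\psi(\unif)>\psi(w_\gamma)$. By \eqref{eq:boundary}, the cone of directions in which one can move from $w_\gamma$ within $\cL_\delta$ contains an open half-space.

If $\cL_\delta$ were a polytope, this cone would be closed. It would then contain a closed half-space of a space of dimension $q-1\geq2$, and hence a line. This contradicts extremality. So $\cL_\delta$ is not a polytope, and the first inclusion in \eqref{eq:sandwich} is strict.
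\end{proof}

\section{Conclusion}

The $f$-divergences that characterize the less noisy preorder on finite channels are exactly the non-affine operator convex ones. Bounding the output alphabet of the dominated channel replaces operator convexity by a condition lying between two consecutive orders of matrix convexity. The one case left outside the exact classification is that of generators that are not $C^2$ at output size two. For domination by symmetric channels, the optimal minimum entry criterion is determined by channels with at most three distinct rows. For additive noise channels, the boundary of the domination region contains a segment precisely when the group has a non-trivial proper subgroup.

\end{document}
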